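\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IK}{\mathbb K}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\Lin}{\mathsf{V}}
\newcommand{\FG}{\mathsf{F}}
\newcommand{\AG}{\mathsf{A}}
\newcommand{\BG}{\mathsf{B}}
\newcommand{\FO}{\mathsf{O}}
\newcommand{\Ult}{\mathsf{S}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\addN}{\mathsf{add}(\mathcal N)}
\newcommand{\supp}{\mathrm{supp}}
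\newcommand{\hgt}{\mathrm{ht}}

\begin{document}

\title[Countable Compactness and Free Objects]{Countable Compactness and Isomorphisms of\\ Free Objects of Topological Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a directed poset $P$, call a topological space {\em $P$-compact} if each of its nets indexed by $P$ has a cluster point. We compare the following relations between Tychonoff spaces $X$ and $Y$:
\begin{enumerate}
\item[$(\FG)$] their free topological groups are isomorphic;
\item[$(\AG)$] their free Abelian topological groups are isomorphic;
\item[$(\BG)$] their free Boolean topological groups are isomorphic;
\item[$(\Lin)$] their free topological vector spaces are isomorphic;
\item[$(\Lc)$] their free locally convex spaces are isomorphic;
\item[$(C_p)$] the spaces $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic;
\item[$(\PP)$] $X$ and $Y$ are $P$-compact for the same directed posets $P$;
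\item[$(c)$] $X$ is countably compact if and only if $Y$ is.
\end{enumerate}
We prove in ZFC that $(\FG{\vee}\AG{\vee}\BG{\vee}\Lin)\Ra(\PP)\Ra(c)$ and $(C_p{\wedge}c)\Ra(\PP)$, whereas $(\Lc)\not\Ra(c)$. Thus countable compactness is preserved by $M$-equivalence and is not preserved by $l$-equivalence. The $l$-invariance of initial $\w_1$-compactness is independent of ZFC.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and Main Results}

All free bases of an abstract free group have the same cardinality. Free topological groups are much less rigid: Graev \cite{Gr} found non-homeomorphic spaces with isomorphic free topological groups. This raised the problem of deciding which properties of a space are determined by its free topological group, or by another free object over it. Here we solve this problem for countable compactness.

All spaces are non-empty and Tychonoff, and all topological groups are Hausdorff. For a space $X$, the symbols $\FG(X)$, $\AG(X)$, $\BG(X)$, $\Lin(X)$, $\Lc(X)$ denote its free topological group, free Abelian topological group, free Boolean topological group, free real topological vector space and free locally convex space. Each of them contains $X$ as an algebraic basis, and every continuous map from $X$ to an object of the corresponding class extends to a continuous morphism. We write $C_p(X)$ for the space $C(X)$ of continuous real functions with the pointwise topology, and $\Lc_p(X)$ for its dual with the weak$^*$ topology. Algebraically, $\Lc_p(X)$ is the linear span of $X$.

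Spaces $X,Y$ are {\em $\FO$-equivalent} if the free objects $\FO(X)$ and $\FO(Y)$ are topologically isomorphic. The traditional name of $\FG$-equivalence is {\em $M$-equivalence}. The $\Lc_p$-equivalence is called {\em $l$-equivalence}; it holds exactly when $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic.

The earlier results closest to our subject are these:
\begin{enumerate}
\item[(a)] compactness and pseudocompactness are preserved by $l$-equivalence \cite{Ar82}, and even by uniform homeomorphisms of function spaces \cite{Us};
\item[(b)] the Lindel\"of property \cite{Ve} and the Lindel\"of number \cite{Bo} are preserved by $l$-equivalence;
\item[(c)] so are $\kappa$-pseudocompactness \cite{Kr1} and the Menger property \cite{Kr2} (see also \cite{KK} for recent work on $\AG$-equivalence);
\item[(d)] normality is not preserved by $M$-equivalence \cite{Ok};
\item[(e)] compactness is not preserved by arbitrary homeomorphisms of function spaces \cite{GKh}.
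\end{enumerate}

Countable compactness lies between the two properties in (a), and its invariance is an old question. It is usually attributed to Graev in the case of free topological groups and to Arhangel'skii in the case of function spaces; for background and lists of problems see \cite[\S7.10]{AT}, \cite{Ar90}, \cite{Tk}. As far as we know, an answer was available only under extra assumptions. For instance, (a) settles the case of normal spaces, and for free groups there is no difficulty when all finite powers of $X$ are countably compact. In general, the letters of a sequence of words need not have a simultaneous cluster point.

We treat countable compactness as one member of a scale of properties indexed by posets. For a directed poset $P$, a space $X$ is {\em $P$-compact} if every net $(x_p)_{p\in P}$ in $X$ has a cluster point. Countable compactness is $\w$-compactness. A space is {\em initially $\kappa$-compact} if each of its open covers of size $\le\kappa$ has a finite subcover; this is the same as $[\kappa]^{<\w}$-compactness. For posets $P,Q$, the notation $P\succcurlyeq Q$ means that some monotone map $P\to Q$ has cofinal image.

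\begin{theorem}\label{t:main} For Tychonoff spaces $X,Y$ consider the conditions:
\begin{enumerate}
\item[$(\FG)$] $\FG(X)$ and $\FG(Y)$ are topologically isomorphic;
\item[$(\AG)$] $\AG(X)$ and $\AG(Y)$ are topologically isomorphic;
\item[$(\BG)$] $\BG(X)$ and $\BG(Y)$ are topologically isomorphic;
\item[$(\Lin)$] $\Lin(X)$ and $\Lin(Y)$ are topologically isomorphic;
\item[$(\Lc)$] $\Lc(X)$ and $\Lc(Y)$ are topologically isomorphic;
\item[$(C_p)$] $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic;
\item[$(\PP)$] for every directed poset $P$, the space $X$ is $P$-compact iff $Y$ is;
\item[$(\PP_\sigma)$] for every directed poset $P\not\succcurlyeq\w$, the space $X$ is $P$-compact iff $Y$ is;
\item[$(c)$] $X$ is countably compact iff $Y$ is.
\end{enumerate}
Then
\begin{enumerate}
\item[\textup{(1)}] $(\FG)\Ra(\AG)\Ra(\BG{\wedge}\Lin)$ and $(\BG{\vee}\Lin)\Ra(\PP)\Ra(c)$.
\item[\textup{(2)}] $(\Lin)\Ra(\Lc)\Ra(C_p)\Ra(\PP_\sigma)$ and $(C_p{\wedge}c)\Ra(\PP)$.
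\item[\textup{(3)}] $(\Lc)\not\Ra(c)$, even for locally compact zero-dimensional spaces.
\end{enumerate}
\end{theorem}

So $l$-equivalence can destroy $P$-compactness only by destroying countable compactness. For initial $\kappa$-compactness, whether this happens depends on the position of $\kappa$ relative to the continuum $\cc$ and the additivity $\addN$ of Lebesgue measure.

\begin{theorem}\label{t:initial} For an infinite cardinal $\kappa$ consider the conditions:
\begin{enumerate}
\item[$(C_p^\kappa)$] initial $\kappa$-compactness is preserved by $l$-equivalence;
\item[$(\Lc^\kappa)$] initial $\kappa$-compactness is preserved by $\Lc$-equivalence.
\end{enumerate}
Then $(\kappa\ge\cc)\Ra(C_p^\kappa)\Ra(\Lc^\kappa)\Ra(\kappa\ge\addN)$. In particular, both conditions are independent of ZFC for $\kappa=\w_1$.
\end{theorem}

The proofs of these theorems are completed in Sections~\ref{s:pf1} and \ref{s:pf2}.

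\begin{remark} We use some tools from the paper \cite{BL} of Banakh and Leiderman. They study free objects through reductions between posets, after parametrizing the neighborhoods of zero by sequences of entourages and functions on the base space. For us, the reduction $P\succcurlyeq\w$ divides the problem into two cases. In the case $P\succcurlyeq\w$ we need a uniform bound on the lengths of words. It comes from the parametrization of \cite{BL}, in which each entourage of the sequence may be used only once. Convex neighborhoods have no such restriction, and this leaves room for the counterexample in Theorem~\ref{t:main}(3).
\end{remark}

\section{Reductions between posets and $P$-compact spaces}

Throughout, $P$ is a non-empty directed poset and ${\uparrow}p=\{q\in P:q\ge p\}$. A family of sets $(F_p)_{p\in P}$ is {\em decreasing} if $F_q\subset F_p$ whenever $p\le q$.

\begin{lemma}\label{l:omega} $P\succcurlyeq\w$ if and only if some countable subset of $P$ has no upper bound.
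\end{lemma}

\begin{proof} If $f:P\to\w$ is monotone and cofinal, then any points $p_n$ with $f(p_n)\ge n$ form an unbounded set. If $\{p_n\}_{n\in\w}$ is unbounded, then the map $p\mapsto\min\{n:p_n\not\le p\}$ is well-defined and monotone. It is cofinal because $P$ is directed.
\end{proof}

\begin{lemma}\label{l:closed} A space $X$ is $P$-compact iff every decreasing family $(F_p)_{p\in P}$ of non-empty closed subsets of $X$ has a common point. Consequently, a $P$-compact space is $Q$-compact whenever $P\succcurlyeq Q$.
\end{lemma}

\begin{proof} A cluster point of a net with $x_p\in F_p$ belongs to every $F_p$. Conversely, the cluster points of a net $(x_p)_{p\in P}$ are the common points of the closures of the sets $\{x_q:q\ge p\}$. For the last assertion, replace a decreasing family $(F_q)_{q\in Q}$ by $(F_{f(p)})_{p\in P}$, where $f:P\to Q$ is monotone and cofinal.
\end{proof}

Let $\Ult(P)$ be the set of ultrafilters on $P$ that contain all sets ${\uparrow}p$. It is a non-empty closed subspace of the \v Cech--Stone compactification of the discrete space $P$. The sets
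$$[C]=\{u\in\Ult(P):C\in u\},\qquad C\subset P,$$
form a base of $\Ult(P)$, and $[C]\ne\emptyset$ iff $C$ is cofinal in $P$. For a net $(x_p)_{p\in P}$ in a compact space, the limit $\lim_u x_p$ is a cluster point of the net and depends continuously on $u\in\Ult(P)$.

\begin{lemma}\label{l:dense} If $(x_p)_{p\in P}$ is a net in a $P$-compact space $X$, then the set of ultrafilters $u\in\Ult(P)$ along which this net converges in $X$ is dense in $\Ult(P)$.
\end{lemma}

\begin{proof} Let $C\subset P$ be cofinal. By Lemma~\ref{l:closed}, the closures of the non-empty sets $\{x_q:q\in C\cap{\uparrow}p\}$, $p\in P$, have a common point $x$. The sets $\{q\in C\cap{\uparrow}p:x_q\in U\}$, where $p\in P$ and $U$ is a neighborhood of $x$, form a filter base. Any ultrafilter $u$ extending it belongs to $[C]$ and satisfies $\lim_ux_p=x$.
\end{proof}

We shall also use the classical fact that a space is initially $\kappa$-compact iff it is $\lambda$-compact for every infinite regular cardinal $\lambda\le\kappa$; see \cite{St}.

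\section{Free Boolean topological groups and free topological vector spaces}

The objects $\BG(X)$, $\Lin(X)$, $\Lc(X)$, $\Lc_p(X)$ are topological vector spaces with Hamel basis $X$ over a field $\IK$. For $\BG(X)$ this is the discrete two-element field, with $|0|=0$ and $|1|=1$. In the other cases $\IK=\IR$. We write $v(x)$ for the coefficient of $x\in X$ in a vector $v$, and define the {\em support} and the {\em height} of $v$ by
$$\supp(v)=\{x\in X:v(x)\ne0\},\qquad \hgt(v)=\max\big\{|\supp(v)|,\ \max_{x\in X}|v(x)|\big\}.$$

In this section $\FO\in\{\BG,\Lin\}$. Let $(U_n)_{n\in\w}$ be entourages of the universal uniformity of $X$, that is, of the uniformity generated by all continuous pseudometrics. Let $\varphi_n:X\to[1,\infty)$, $n\in\w$, be continuous functions. Denote by $W\big((U_n),(\varphi_n)\big)$ the set of all vectors
\begin{equation}\label{eq:W}
w=\sum_{n<m}t_n(x_n-y_n)+\sum_{n<m}s_nz_n,
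\end{equation}
where $m\in\w$, $(x_n,y_n)\in U_n$, $|t_n|\le1$, $z_n\in X$, and where $|s_n|\le1/\varphi_n(z_n)$ if $\FO=\Lin$ and $s_n=0$ if $\FO=\BG$. The next result is contained in \cite[Theorems 5.1 and 7.6]{BL}.

\begin{theorem}[Banakh, Leiderman]\label{t:BL} For $\FO\in\{\BG,\Lin\}$, the sets $W\big((U_n),(\varphi_n)\big)$ form a neighborhood base at zero in $\FO(X)$.
\end{theorem}

Given a representation \eqref{eq:W} and $k\in\w$, let $\Gamma_k$ be the graph with vertex set $X$ and edges $\{x_n,y_n\}$, $k\le n<m$. The idea of summing coefficients over a component of such a graph is taken from the proof of \cite[Theorem 5.5]{BL}.

\begin{lemma}\label{l:graph} Let $C$ be a connected component of $\Gamma_k$.
\begin{enumerate}
\item If a pseudometric $d$ satisfies $d(x_n,y_n)<2^{-n-2}$ for $k\le n<m$, then $d(x,y)<\frac12$ for all $x,y\in C$.
\item If $C$ contains none of the points $x_n,y_n,z_n$ with $n<\min\{k,m\}$, then
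$$\Big|\sum_{x\in C}w(x)\Big|\le\sum\big\{1/\varphi_n(z_n):k\le n<m,\ z_n\in C\big\}.$$
\end{enumerate}
\end{lemma}

\begin{proof} 1. Two points of $C$ are joined by a path that uses each edge at most once.

2. Apply the linear functional $v\mapsto\sum_{x\in C}v(x)$ to \eqref{eq:W}. It vanishes on all terms with $n<k$. It also vanishes on $x_n-y_n$ for $n\ge k$, since $C$ contains either both of these points or neither.
\end{proof}

A subset $Z$ of an Abelian topological group is {\em totally bounded} if, for every neighborhood $W$ of zero, finitely many translates of $W$ cover $Z$. In that case every sequence $(v_j)_{j\in\w}$ in $Z$ has terms with $v_j-v_i\in W$ and $i<j$. Pseudocompact subspaces are totally bounded, because every continuous pseudometric on a pseudocompact space is totally bounded. For $\FG(X)$ and $\AG(X)$, the analogue of the next proposition is well known, see \cite[\S7.5]{AT}.

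\begin{proposition}\label{p:bounded} Let $\FO\in\{\BG,\Lin\}$ and let $Z\subset\FO(X)$ be totally bounded. Then
\begin{enumerate}
\item every continuous function $g:X\to\IR$ is bounded on $\bigcup_{v\in Z}\supp(v)$;
\item $\sup_{v\in Z}\hgt(v)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof} 1. Suppose that some continuous $g\ge0$ is unbounded on this union. Inductively choose $v_k\in Z$ and $a_k\in\supp(v_k)$ so that $g(a_k)>g(x)+3$ for all $x\in\bigcup_{i<k}\supp(v_i)$. The open sets $O_k=\{x:|g(x)-g(a_k)|<1\}$ form a locally finite family, and $O_k$ misses $\supp(v_i)$ for $i<k$. Take a continuous function $f_k:X\to[0,1]$ with $f_k(a_k)=1$ that vanishes outside $O_k$ and on $\supp(v_k)\setminus\{a_k\}$. Put $c_k=|v_k(a_k)|>0$ and
$$d(x,y)=\sum_k|f_k(x)-f_k(y)|,\qquad \varphi_n=2^{n+3}\Big(1+\sum_k\frac{f_k}{c_k}\Big).$$
By local finiteness, $d$ and $\varphi_n$ are continuous. Let $U_n=\{(x,y):d(x,y)<2^{-n-2}\}$.

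By Theorem~\ref{t:BL} and total boundedness, some difference $w=v_k-v_i$ with $i<k$ has a representation \eqref{eq:W}. Let $C$ be the component of $a_k$ in $\Gamma_0$. By Lemma~\ref{l:graph}(1), $f_k>\frac12$ on $C$. Hence $C\cap\supp(w)=\{a_k\}$ and $\varphi_n\ge2^{n+2}/c_k$ on $C$. Lemma~\ref{l:graph}(2) now gives the contradiction
$$c_k=|w(a_k)|\le\sum_{n\in\w}2^{-n-2}c_k=c_k/2.$$

2. Suppose that the supports of the elements of $Z$ have unbounded cardinality. Choose $v_j\in Z$ so that $|\supp(v_j)|>3j^2+|\supp(v_i)|$ whenever $i<j$. List the differences $v_j-v_i$, $i<j$, as $w_0,w_1,\dots$ in the order of increasing $j$. A difference $v_j-v_i$ receives a number $k\le j^2$, so $|\supp(w_k)|>3k$ for every $k$.

Let $c_k>0$ be the least absolute value of a non-zero coefficient of $w_k$. Choose a continuous pseudometric $d_k$ on $X$ with $d_k(x,y)\ge1$ for distinct $x,y\in\supp(w_k)$. Define entourages and constant functions by
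$$U_n=\bigcap_{k\le n}\{(x,y):d_k(x,y)<2^{-n-2}\},\qquad \varphi_n=2^{n+2}\max\{1,c_0^{-1},\dots,c_n^{-1}\}.$$
Again some $w_k$ has a representation \eqref{eq:W}. By Lemma~\ref{l:graph}(1), the points of $\supp(w_k)$ lie in pairwise distinct components of $\Gamma_k$. At most $3k$ components contain one of the points $x_n,y_n,z_n$ with $n<k$. So Lemma~\ref{l:graph}(2) applies to the component of some $a\in\supp(w_k)$ and yields
$$c_k\le|w_k(a)|\le\sum_{n\ge k}2^{-n-2}c_k\le c_k/2,$$
which is impossible.

It remains to bound the coefficients when $\FO=\Lin$. Every bounded continuous function on $X$ extends to a continuous linear functional on $\Lin(X)$, and this functional is bounded on $Z$. Thus $Z$ is a pointwise bounded set of functionals on the Banach space of bounded continuous functions on $X$. By the Banach--Steinhaus theorem, their norms $\sum_x|v(x)|$ are bounded.
\end{proof}

\section{Cluster points and isomorphisms of free objects}\label{s:cluster}

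Let $\FO\in\{\BG,\Lin,\Lc_p\}$ and let $h:\FO(X)\to\FO(Y)$ be a topological isomorphism. The space $Y$ is the union of the increasing sequence of sets
$$Y_m=\big\{y\in Y:\hgt(h^{-1}(y))\le m\mbox{ and }\hgt(h(x))\le m\mbox{ for all }x\in\supp(h^{-1}(y))\big\}.$$

The next lemma is the main step. We shall find a single letter of the words $h^{-1}(y_p)$ whose convergence forces the convergence of $y_p$, so that no simultaneous cluster point is needed. Supports in the \v Cech--Stone compactification were used earlier by Krupski \cite{Kr2} in his work on the Menger property.

\begin{lemma}\label{l:key} If $X$ is $P$-compact and $m\in\w$, then every net $(y_p)_{p\in P}$ in $Y_m$ has a cluster point in $Y$.
\end{lemma}

\begin{proof} The inclusion $Y\subset\beta Y$ induces a continuous injective linear map $\FO(Y)\to\FO(\beta Y)$. All computations below take place in the Hausdorff topological vector space $\FO(\beta Y)$, which has Hamel basis $\beta Y$.

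Adding terms with zero coefficients if necessary, we can write
$$y_p=\sum_{i<m}a_{p,i}\,h(x_{p,i})\quad\mbox{and}\quad h(x_{p,i})=\sum_{j<m}b_{p,i,j}\,y_{p,i,j},$$
where $x_{p,i}\in X$, $y_{p,i,j}\in Y$, and all coefficients belong to the compact set $\{t\in\IK:|t|\le m\}$. For $u\in\Ult(P)$ put
$$y(u)=\lim_uy_p,\quad y_{ij}(u)=\lim_uy_{p,i,j},\quad a_i(u)=\lim_ua_{p,i},\quad b_{ij}(u)=\lim_ub_{p,i,j}.$$
The first two limits are taken in $\beta Y$. All four are continuous functions of $u$. By the continuity of the linear operations, the limits $\xi_i(u)=\lim_uh(x_{p,i})$ exist in $\FO(\beta Y)$ and
\begin{equation}\label{eq:lim}
\xi_i(u)=\sum_{j<m}b_{ij}(u)\,y_{ij}(u),\qquad y(u)=\sum_{i<m}a_i(u)\,\xi_i(u).
\end{equation}

The sets $E_{ij}=\{u\in\Ult(P):y_{ij}(u)=y(u)\}$ are closed, so their boundaries are nowhere dense. There are finitely many of them. Hence some non-empty open set $O\subset\Ult(P)$ has the property that each $E_{ij}$ either contains $O$ or is disjoint from $O$. Put $J_i=\{j<m:O\subset E_{ij}\}$. For $u\in O$, the coefficient of the basis vector $y(u)$ in $\xi_i(u)$ equals
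$$c_i(u)=\sum_{j\in J_i}b_{ij}(u).$$
Comparing the coefficients of $y(u)$ in the second equality of \eqref{eq:lim}, we get $\sum_{i<m}a_i(u)c_i(u)=1$ on $O$. The functions $c_i$ are continuous, so for some $i<m$ the set $O'=\{u\in O:c_i(u)\ne0\}$ is open and non-empty.

Fix this $i$. By Lemma~\ref{l:dense}, there is $u\in O'$ along which the net $(x_{p,i})_{p\in P}$ converges to a point $x\in X$. Then $\xi_i(u)=h(x)$, and the support of this vector is contained in $Y$. Since $c_i(u)\ne0$, the point $y(u)$ belongs to this support. So $y(u)\in Y$ is the required cluster point.
\end{proof}

\begin{theorem}\label{t:transfer} Let $\FO\in\{\BG,\Lin,\Lc_p\}$ and let $Y$ be $\FO$-equivalent to a $P$-compact space $X$. If $P\not\succcurlyeq\w$ or $Y$ is countably compact, then $Y$ is $P$-compact.
\end{theorem}

\begin{proof} Suppose that $(F_p)_{p\in P}$ is a decreasing family of non-empty closed subsets of $Y$ without a common point. If some $Y_m$ met every $F_p$, then by Lemma~\ref{l:key} a net of points $y_p\in F_p\cap Y_m$ would have a cluster point in $Y$, and this point would belong to all $F_p$. So for every $m$ there is $p_m\in P$ with $F_{p_m}\cap Y_m=\emptyset$. It follows that $\bigcap_{m\in\w}F_{p_m}=\emptyset$.

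Finitely many sets $F_{p_m}$ always intersect, as $P$ is directed. Hence $Y$ is not countably compact. Moreover, the set $\{p_m\}_{m\in\w}$ has no upper bound, so $P\succcurlyeq\w$ by Lemma~\ref{l:omega}.
\end{proof}

\begin{theorem}\label{t:BV} Let $\FO\in\{\BG,\Lin\}$. Every space $Y$ that is $\FO$-equivalent to a $P$-compact space $X$ is $P$-compact.
\end{theorem}

\begin{proof} By Theorem~\ref{t:transfer}, we may assume that $P\succcurlyeq\w$. Then $X$ is countably compact by Lemma~\ref{l:closed}, and so $h(X)$ is totally bounded in $\FO(Y)$. Since $h(X)$ spans $\FO(Y)$, the supports of its elements cover $Y$. By Proposition~\ref{p:bounded}(1), the space $Y$ is pseudocompact. Therefore $h^{-1}(Y)$ is totally bounded in $\FO(X)$.

Proposition~\ref{p:bounded}(2), applied to $h(X)$ and to $h^{-1}(Y)$, shows that $Y=Y_m$ for some $m$. Now apply Lemma~\ref{l:key}.
\end{proof}

A space is {\em linearly Lindel\"of} if each of its open covers that is linearly ordered by inclusion has a countable subcover. Equivalently, it is $\lambda$-compact for all uncountable regular cardinals $\lambda$. So Theorem~\ref{t:transfer} implies:

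\begin{corollary} Linear Lindel\"ofness is preserved by $l$-equivalence.
\end{corollary}

\begin{remark} For an infinite cardinal $\kappa$, a space has Lindel\"of number $\le\kappa$ iff it is $P$-compact for every poset $P$ in which all subsets of size $\le\kappa$ have upper bounds. Thus Theorem~\ref{t:transfer} also recovers the theorems of Velichko \cite{Ve} and Bouziad \cite{Bo}.
\end{remark}

\section{Free locally convex spaces}

By Raikov's theorem \cite{Rai} (see also \cite[\S4]{BL}), $\Lc(X)$ is the linear span of $X$ in the dual of $C(X)$, with the topology of uniform convergence on pointwise bounded equicontinuous subsets of $C(X)$. Equicontinuity is understood with respect to the universal uniformity.

\begin{lemma}\label{l:L} Let $X,Y$ be pseudocompact. Suppose that a linear bijection $\Phi:C(Y)\to C(X)$ is a homeomorphism both for the pointwise topologies and for the supremum norms. Then $X$ and $Y$ are $\Lc$-equivalent.
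\end{lemma}

\begin{proof} The adjoint of $\Phi$ maps the span of $X$ bijectively onto the span of $Y$. The universal uniformity of a pseudocompact space is totally bounded. By the Arzel\`a--Ascoli theorem, the pointwise bounded equicontinuous sets of functions on such a space are exactly the sets that are totally bounded in the supremum norm. Both $\Phi$ and $\Phi^{-1}$ preserve these sets, so the adjoint is a homeomorphism $\Lc(X)\to\Lc(Y)$.
\end{proof}

Let $\Z$ be the ideal of subsets of $\IN=\{1,2,\dots\}$ of asymptotic density zero. We write $A\subset^*B$ if $A\setminus B$ is finite. We use the following known fact, see \cite{HH}:
\begin{itemize}
\item[$(*)$] for every family $\A\subset\Z$ with $|\A|<\addN$ there is $B\in\Z$ such that $A\subset^*B$ for all $A\in\A$.
\end{itemize}
Recall that $\addN\ge\w_1$. The countable case of $(*)$ is classical, and it is the only case needed for Theorem~\ref{t:main}.

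Fix a Boolean algebra $\mathcal B$ of subsets of $\IN$ such that
\begin{itemize}
\item $\mathcal B$ contains all finite sets;
\item every element of $\mathcal B$ has density $0$ or $1$;
\item every $A\in\Z$ is contained in an element of $\mathcal B\cap\Z$.
\end{itemize}
One such algebra consists of all sets of density $0$ or $1$. Its Stone space is a known example in the study of the Josefson--Nissenzweig property of function spaces, see \cite{BKS}, \cite{MS}.

Let $K$ be the Stone space of $\mathcal B$, and let $\hat A\subset K$ be the clopen set corresponding to $A\in\mathcal B$. We identify $\IN$ with the set of principal ultrafilters. Let $z\in K\setminus\IN$ be the ultrafilter of all elements of $\mathcal B$ of density $1$.

\begin{lemma}\label{l:K} The point $z$ has the following properties.
\begin{enumerate}
\item $\lim_{n\to\infty}\frac1n\sum_{k=1}^nf(k)=f(z)$ for every $f\in C(K)$.
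\item If $\lambda<\addN$ is an infinite regular cardinal, then no net $(k_\alpha)_{\alpha<\lambda}$ in $K\setminus\{z\}$ converges to $z$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. The equality holds for characteristic functions of clopen sets, and their linear span is norm dense in $C(K)$.

2. Suppose that $k_\alpha\to z$. Choose $A_\alpha\in\mathcal B\cap\Z$ with $k_\alpha\in\hat A_\alpha$. By $(*)$, there is $B\in\mathcal B\cap\Z$ with $A_\alpha\subset^*B$ for all $\alpha$. Then all $k_\alpha$ belong to $\hat B\cup\IN$. The closed set $\hat B$ misses $z$, so $k_\alpha\in\IN$ for all large $\alpha$.

If $\lambda>\w$, the net takes some value cofinally often, which contradicts $k_\alpha\to z$. If $\lambda=\w$, the net takes infinitely many values in $\IN$. Some infinite set of these values has density zero, and hence is contained in a set $B'\in\mathcal B\cap\Z$. Then the net enters the closed set $\hat B'\not\ni z$ infinitely often, again a contradiction.
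\end{proof}

We now combine $K$ with a variant of the Tychonoff plank. Moving a subspace from one place of attachment to another is a standard source of equivalent spaces, cf.\ \cite{Ok}. Here the move is carried out by the averages from Lemma~\ref{l:K}(1).

\begin{theorem}\label{t:example} For every infinite cardinal $\kappa<\addN$ there are $\Lc$-equivalent locally compact zero-dimensional spaces $X$ and $Y$ such that $X$ is initially $\kappa$-compact and $Y$ is not countably compact. If $\addN=\cc$, then $X$ can also be made sequentially compact.
\end{theorem}

\begin{proof} For $c\in K$, let $K_c=K\cup\{s_n:n\in\IN\}$ be the compact space obtained by attaching to $K$ a sequence of new isolated points $s_n$ converging to $c$. A function $f$ on $K_c$ is continuous iff $f|K$ is continuous and $f(s_n)\to f(c)$. We use the points $c=1\in\IN$ and $c=z$. Put $\theta=\kappa^+$, give $T=[0,\theta]$ the order topology, and define
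$$X=(K_1\times T)\setminus\{(z,\theta)\},\qquad Y=(K_z\times T)\setminus\{(z,\theta)\}.$$
These spaces are locally compact and zero-dimensional, and they have the same underlying set.
\smallskip

1. {\em $Y$ is not countably compact.} The sequence $(s_n,\theta)$ converges in $K_z\times T$ to the deleted point, so it has no cluster point in $Y$.
\smallskip

2. {\em $X$ is initially $\kappa$-compact.} Let $\lambda\le\kappa$ be infinite and regular, and suppose that a net $\big((k_\alpha,t_\alpha)\big)_{\alpha<\lambda}$ has no cluster point in $X$. By the compactness of $K_1\times T$, it converges to $(z,\theta)$. The ordinals $t_\alpha$ that are smaller than $\theta$ are bounded below $\theta$. Hence, for all large $\alpha$, we have $t_\alpha=\theta$ and therefore $k_\alpha\ne z$. Also $k_\alpha\in K$ for all large $\alpha$, because $K$ is a neighborhood of $z$ in $K_1$. This contradicts Lemma~\ref{l:K}(2).
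\smallskip

3. {\em For $c\in\{1,z\}$, every continuous real function $f$ on $(K_c\times T)\setminus\{(z,\theta)\}$ extends continuously to $K_c\times T$.} The map $F:[0,\theta)\to C(K_c)$, $F(t)=f(\cdot,t)$, is norm continuous. For each $\varepsilon>0$ its oscillation is at most $\varepsilon$ on some final segment of $[0,\theta)$. Indeed, otherwise we could build an increasing $\w$-sequence at whose supremum $F$ is discontinuous. Since $\theta$ has uncountable cofinality, $F$ is eventually constant and so extends continuously to $T$. This gives a continuous function on $K_c\times T$. It agrees with $f$ on the dense set $K_c\times[0,\theta)$, hence on the whole domain of $f$.

In particular, $X$ and $Y$ are pseudocompact.
\smallskip

4. {\em $X$ and $Y$ are $\Lc$-equivalent.} Define operators $\phi:C(K_z)\to C(K_1)$ and $\psi:C(K_1)\to C(K_z)$ that do not change the values on $K$ and satisfy
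$$\phi f(s_n)=f(s_n)-\frac1n\sum_{k=1}^nf(k)+f(1),\qquad \psi g(s_n)=g(s_n)+\frac1n\sum_{k=1}^ng(k)-g(1).$$
By Lemma~\ref{l:K}(1), $\phi f(s_n)\to f(1)$ and $\psi g(s_n)\to g(z)$, so both operators are well-defined. They are mutually inverse and have norm at most $3$.

By step 3, we can identify $C(Y)$ with $C(T,C(K_z))$ and $C(X)$ with $C(T,C(K_1))$. Composition with $\phi$ is then an isomorphism $\Phi:C(Y)\to C(X)$ of Banach spaces, whose inverse is composition with $\psi$. Explicitly, $\Phi f=f$ on $(K\times T)\setminus\{(z,\theta)\}$ and
\begin{equation}\label{eq:Phi}
\Phi f(s_n,t)=f(s_n,t)-\frac1n\sum_{k=1}^nf(k,t)+f(1,t).
\end{equation}
Since $z\notin\IN$, the deleted point never occurs on the right-hand side. So each value of $\Phi f$ is a fixed finite linear combination of values of $f$ at points of $Y$, and $\Phi$ is pointwise continuous. The same holds for $\Phi^{-1}$. Lemma~\ref{l:L} completes this step.
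\smallskip

5. Assume that $\addN=\cc$. Using $(*)$, construct a $\subset^*$-increasing chain $(A_\alpha)_{\alpha<\cc}$ in $\Z$ such that each $A\in\Z$ satisfies $A\subset^*A_\alpha$ for some $\alpha$. The algebra $\mathcal B$ generated by this chain and the finite sets has the three required properties.

For this algebra, the map $u\mapsto\min(\{\alpha:A_\alpha\in u\}\cup\{\cc\})$ is a continuous injection of $K\setminus\IN$ into the ordinal space $[0,\cc]$. So $K_1\times T$ is a scattered compact space, and hence it is sequentially compact. By step 2, no sequence in $X$ converges to $(z,\theta)$. Therefore $X$ is sequentially compact.
\end{proof}

\begin{remark} By Theorem~\ref{t:BV}, these spaces $X$ and $Y$ are neither $\Lin$-equivalent nor $\BG$-equivalent. Formula \eqref{eq:Phi} shows where the proof of that theorem fails for $\Lc$: the image of the compact set $\{s_n:n\in\IN\}\cup\{1\}$, placed at any level $t\in T$, contains vectors with arbitrarily large supports.
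\end{remark}

Theorem~\ref{t:example} refutes the $l$-invariance of sequential compactness only under $\addN=\cc$, for example under the Continuum Hypothesis or Martin's Axiom.

\begin{problem} Is there, in ZFC, a pair of $l$-equivalent spaces of which exactly one is sequentially compact?
\end{problem}

\section{Function spaces over initially $\cc$-compact spaces}

\begin{proposition}\label{p:c} If $Y$ is $l$-equivalent to an initially $\cc$-compact space $X$, then $Y$ is countably compact.
\end{proposition}

\begin{proof} Let $\Phi:C_p(X)\to C_p(Y)$ be a linear homeomorphism. For $y\in Y$, let $\nu_y\in\Lc_p(X)$ be the functional $f\mapsto\Phi f(y)$. The space $X$ is pseudocompact, and by \cite{Ar82} so is $Y$. We identify $C(Y)$ with $C(\beta Y)$.

Take a sequence $(y_n)_{n\in\w}$ in $Y$ and a cluster point $y\in\beta Y$ of it. We show that $y\in Y$. The closure $M$ of $\bigcup_n\supp(\nu_{y_n})$ in $X$ is separable, so it has weight $\le\cc$. Being initially $\cc$-compact, $M$ is compact. By the Banach--Steinhaus theorem, the functionals $\nu_{y_n}$ on the Banach space $C(X)$ have bounded norms. Hence the functional $\mu:f\mapsto\Phi f(y)$ satisfies $|\mu(f)|\le C\max_M|f|$ for some constant $C$. Every continuous function on $M$ extends to $X$, so $\mu$ is given by a signed Radon measure on $M$.

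Suppose that the support of this measure is infinite. Then it meets infinitely many pairwise disjoint open sets $O_k\subset X$, and there are $f_k\in C(X)$ vanishing outside $O_k$ with $\mu(f_k)=1$. The $G_\delta$-set
$$\{y'\in\beta Y:\Phi f_k(y')=1\mbox{ for all }k\}$$
contains $y$. Since $Y$ is pseudocompact, it also contains a point $y'\in Y$. Then the finite set $\supp(\nu_{y'})$ meets every $O_k$, which is impossible.

So $\mu$ has finite support and is continuous on $C_p(X)$. Consequently, the evaluation at $y$, which equals $\mu\circ\Phi^{-1}$, is continuous on $C_p(Y)$. It is therefore a linear combination of evaluations at points of $Y$. Evaluations at distinct points of $\beta Y$ are linearly independent, so $y\in Y$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:pf1}

The implications $(\FG)\Ra(\AG)\Ra(\BG{\wedge}\Lin)$ and $(\Lin)\Ra(\Lc)\Ra(C_p)$ are standard consequences of the universal properties. For example, the continuous homomorphisms from $\AG(X)$ to a topological vector space $E$ correspond naturally to the continuous linear operators $\Lin(X)\to E$. So an isomorphism $\AG(X)\to\AG(Y)$ induces an isomorphism $\Lin(X)\to\Lin(Y)$. The implication $(\Lc)\Ra(C_p)$ holds because $\Lc_p(X)$ is $\Lc(X)$ with its weak topology.
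\smallskip

1. The implication $(\BG{\vee}\Lin)\Ra(\PP)$ is Theorem~\ref{t:BV}. Taking $P=\w$ gives $(\PP)\Ra(c)$.
\smallskip

2. The implication $(C_p)\Ra(\PP_\sigma)$ follows from Theorem~\ref{t:transfer} with $\FO=\Lc_p$. Assume $(C_p{\wedge}c)$ and let $X$ be $P$-compact. If $P\succcurlyeq\w$, then $X$ is countably compact by Lemma~\ref{l:closed}, and so is $Y$ by $(c)$. Thus Theorem~\ref{t:transfer} applies whether or not $P\succcurlyeq\w$, and $Y$ is $P$-compact. By symmetry, $(\PP)$ holds.
\smallskip

3. Apply Theorem~\ref{t:example} with $\kappa=\w$. \qed

\section{Proof of Theorem~\ref{t:initial}}\label{s:pf2}

Let $\kappa\ge\cc$ and let $Y$ be $l$-equivalent to an initially $\kappa$-compact space. By Proposition~\ref{p:c}, $Y$ is countably compact. By Theorem~\ref{t:transfer} with $P=[\kappa]^{<\w}$, it is initially $\kappa$-compact. This proves $(\kappa\ge\cc)\Ra(C_p^\kappa)$.

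The implication $(C_p^\kappa)\Ra(\Lc^\kappa)$ holds because $\Lc$-equivalent spaces are $l$-equivalent. Theorem~\ref{t:example} gives $(\Lc^\kappa)\Ra(\kappa\ge\addN)$.

For $\kappa=\w_1$, both conditions are therefore true under the Continuum Hypothesis. Both are false under Martin's Axiom with $\cc>\w_1$, since then $\addN=\cc$. \qed
\smallskip

Theorem~\ref{t:initial} leaves the range $\addN\le\kappa<\cc$ undecided.

\begin{problem} Identify the least cardinal $\kappa$ for which initial $\kappa$-compactness is preserved by $l$-equivalence.
\end{problem}

\end{document}
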